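\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Sharp stability in the Marcinkiewicz theorem,\\ with and without zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Eremenko and Fryntov proved that a ridge subharmonic function of moderate growth which is harmonic in a wide strip is close to a quadratic. We determine these functions in the strip exactly: they are averages of normalized Bernoulli cumulant generating functions. This gives the best constant and the exact growth threshold in their theorem. We then remove the hypothesis of a zero-free region. For every random variable with an exponential moment we prove a Berry--Esseen inequality in which each zero of the moment generating function has an explicit cost, and whose leading constant is optimal. It contains and sharpens the strip and disc theorems of Michelen--Sahasrabudhe, Eremenko--Fryntov and Dinh--Ghosh--Tran--Tran. We also find the optimal exponent in a variance bound of Michelen and Sahasrabudhe, which they had left open.
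\end{abstract}

\section{Introduction}

We use moment generating functions, so our plane is that of \cite{EF} turned by a right angle. Write $z=x+iy$. A subharmonic function $u$ is a \emph{ridge function} if $u(x+iy)\le u(x)$. We measure its growth by
\[
\tau(u)=\max_{\pm}\ \liminf_{x\to+\infty}\frac{\log^+u(\pm x)}{x}.
\]
Throughout, $X$ is a real random variable with mean $0$ and variance $\sigma^2>0$, and
\[
M(z)=\mathbb E e^{zX},\qquad L(x)=\log M(x)\ge0,\qquad
d(X)=\sup_{x\in\R}|\PP(X\le\sigma x)-\Phi(x)|,
\]
where $\Phi$ is the standard normal distribution function. The function $\log|M|$ is a ridge function, and if $M$ is entire we put $\tau(X)=\tau(\log|M|)$. Zeros are counted with multiplicity. The letters $C,c$ denote positive absolute constants which may change from line to line.

\subsection{Previous results}

The theorem of Marcinkiewicz, as extended by Ostrovskii and Zimoglyad, says that $X$ is normal if $M$ is entire, has no zeros, and does not grow too fast; see \cite{EF,DGTT} for the history. The strongest quantitative versions in terms of zeros that we know are the following.

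\emph{Zero-free strip.} Let $u$ be a ridge subharmonic function in $\C$, harmonic for $|y|<\Delta$, with
\begin{equation}\label{norm}
u(0)=u_x(0)=0,\qquad u_{xx}(0)=1 .
\end{equation}
Under a growth condition which implies $\tau(u)=0$, Eremenko and Fryntov \cite{EF} proved
\begin{equation}\label{EF1}
|u(z)-\Re z^2/2|\le c_0|z|^3/\Delta,\qquad |z|\le\Delta/3 .
\end{equation}
For entire $M$ of such growth with no zeros in $|y|<\delta$, they deduced
\begin{equation}\label{EF2}
d(X)\le c_1/(\sigma\delta).
\end{equation}
The absolute constants $c_0,c_1$ are not specified. Michelen and Sahasrabudhe \cite[Theorem 1.4]{MS2} had proved \eqref{EF2} for variables with values in $\{0,\dots,n\}$, with $c_1=2^{3257}$. In \cite[\S12]{MS2} they also treat real variables for which $L$ grows exponentially.

\emph{Zero-free disc.} If $M$ is finite and has no zeros in $|z|\le r$, then
\begin{equation}\label{DG}
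d(X)\le C\,\frac{1+\log^+\max\{L(r),L(-r)\}}{\sigma r}.
\end{equation}
This is due to Dinh, Ghosh, Tran and Tran \cite{DGTT}. It extends the bound $C\log n/(\sigma r)$, $r<1$, of \cite[Theorem 1.2]{MS2} for variables in $\{0,\dots,n\}$. An earlier qualitative result \cite[Theorem 5]{MS1} assumes a fixed zero-free disc and allows $o(\sigma^3)$ zeros of the generating polynomial in a certain larger region.

\emph{Variance.} Suppose that a variable in $\{0,\dots,n\}$ has a generating polynomial of degree $n$ whose zeros $\omega$ satisfy
\begin{equation}\label{sector}
|\arg\omega|\ge\delta,\qquad R^{-1}\le|\omega|\le R .
\end{equation}
Then its variance is at least $cR^{-2\pi/\delta}n$ \cite{MS3}. The examples in \cite{MS3} have variance of order $\delta^{-1}R^{-\pi/\delta}n$, and closing the gap is posed there as an open problem.

\subsection{New results}

For $0\le p\le1$, $q=1-p$, and a finite measure $\nu$ on $[0,1]$, put
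\[
\ell_p(z)=\int_0^z\frac{e^s-1}{q+pe^s}\,ds,\qquad
\ell_\nu(z)=\int\ell_p(z)\,d\nu(p),\qquad |y|<\pi .
\]
For $0<p<1$ we have $\ell_p(z)=(\log(q+pe^z)-pz)/(pq)$. This is the cumulant generating function of a centered Bernoulli variable, divided by its variance. The endpoint $\ell_0(z)=e^z-1-z$ corresponds to the Poisson law.

Our first theorem is the exact form of \eqref{EF1}.

\begin{theorem}\label{T1}
Let $\Delta>0$ and $h=\pi/\Delta$. Let $u$ be a ridge subharmonic function in $\C$, harmonic for $|y|<\Delta$, which satisfies \eqref{norm} and $\tau(u)\le h$. Then there is a probability measure $\nu$ on $[0,1]$ such that
\begin{equation}\label{rep}
u(z)=h^{-2}\Re\ell_\nu(hz),\qquad |y|<\Delta,
\end{equation}
and every probability measure $\nu$ occurs. Moreover,
\begin{equation}\label{sharp}
|u(z)-\Re z^2/2|\le h^{-2}\Big(e^{h|z|}-1-h|z|-\tfrac12h^2|z|^2\Big),\qquad |y|\le\Delta/2 .
\end{equation}
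Equality is attained for $z>0$, and \eqref{sharp} becomes false if the bound $h$ on $\tau(u)$ is replaced by any larger number. The best constant in \eqref{EF1}, both in this class and in that of \cite{EF}, is
\[
c_0=\frac{27}{\pi^2}\Big(e^{\pi/3}-1-\frac\pi3-\frac{\pi^2}{18}\Big)=0.695\ldots
\]
\end{theorem}

Our main theorem assumes no zero-free region, and it does not require $M$ to be entire. Put
\[
w(t)=(t+t^{-3})e^{-t},\qquad c_*=\frac{2}{3\sqrt{2\pi}} .
\]

\begin{theorem}\label{T2}
Let $h>0$ and $a,b\ge10/h$, and suppose that $M(-a),M(b)<\infty$. Let
\[
W=\sum_\zeta w(h|\zeta|)+w(ha)L(-a)+w(hb)L(b),
\]
where $\zeta$ runs over the zeros of $M$ in the rectangle $-a<x<b$, $|y|<\pi/h$. Then there is a probability measure $\nu$ on $[0,1]$ with
\begin{equation}\label{mainA}
\big|M(z)\exp\big(-\sigma^2h^{-2}\ell_\nu(hz)\big)-1\big|\le \exp(CW|hz|^3)-1,\qquad |hz|<3,
\end{equation}
and
\begin{equation}\label{mainB}
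d(X)\le c_*\frac h\sigma+C\frac{h^2}{\sigma^2}+C\frac{h^3}{\sigma^3}W .
\end{equation}
If $M$ is entire and $\tau(X)\le h$, both conclusions hold with $W=\sum_{|\Im\zeta|<\pi/h}w(h|\zeta|)$. The constant $c_*$ cannot be decreased.
\end{theorem}

The theorem is void if $W=\infty$. Suitable choices of $h$ give three corollaries.

\begin{corollary}[Strip]\label{Cstrip}
Let $M$ be entire with no zeros in $|y|<\delta$, and let $\tau(X)\le\pi/\delta$. Then
\[
d(X)\le\frac{\sqrt{2\pi}}{3\,\sigma\delta}+\frac{C}{(\sigma\delta)^2}
\qquad\text{and}\qquad d(X)\le\frac{2}{\sigma\delta}.
\]
The constant $\sqrt{2\pi}/3=0.835\ldots$ is optimal, even for binomial laws.
\end{corollary}

Thus the best $c_1$ valid in \eqref{EF2} for all values of $\sigma\delta$ lies in $[\sqrt{2\pi}/3,\,2]$. We do not determine it.

\begin{corollary}[Disc]\label{Cdisc}
Suppose that $M(\pm r)<\infty$ and that $M$ has no zeros in $|z|<r$. Let $A=\max\{L(r),L(-r)\}$ and $\Lambda=\log\big(e+A/(\sigma r)^2\big)$. Then
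\[
d(X)\le c_*\frac{\Lambda+4\log\Lambda+C}{\sigma r}+C\frac{\Lambda^2}{(\sigma r)^2},
\qquad\text{and hence}\qquad d(X)\le \frac{C\Lambda}{\sigma r}.
\]
The constant $c_*$ is optimal. If $M$ is entire and $\tau(X)=0$, the same bounds hold with $A$ equal to the number of zeros of $M$ in the strip $|y|<r$.
\end{corollary}

The bound \eqref{DG} has content only for $\sigma r\ge1$, and Corollary~\ref{Cdisc} divides the argument of its logarithm by $(\sigma r)^2$. For variables in $\{0,\dots,n\}$ we have $A\le nr$, so $\log n$ becomes $\log(e+n/(r\sigma^2))$. By the last sentence of the corollary, the rate \eqref{EF2} survives $(\sigma\delta)^2$ zeros in the strip, placed anywhere outside the disc $|z|<\delta$.

\begin{corollary}[Arbitrary zeros]\label{Ck}
If $M$ is entire and $\tau(X)=0$, then for every real $k\ge3$,
\[
d(X)\le Ck\Big(\sum_{M(\zeta)=0}|\sigma\zeta|^{-k}\Big)^{1/(k-2)} .
\]
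\end{corollary}

An empty sum gives the Marcinkiewicz--Ostrovskii theorem. For a sum of $n$ independent copies of a bounded variable, every $k$ gives the Berry--Esseen rate $n^{-1/2}$.

Finally, Theorem~\ref{T1} gives the optimal exponent in the problem of \cite{MS3}.

\begin{corollary}[Variance]\label{Cvar}
Let $Y\in\{0,\dots,n\}$, $n\ge1$, have a generating polynomial of degree $n$ whose zeros satisfy \eqref{sector}, where $0<\delta\le\pi$ and $R\ge1$. Then
\[
\operatorname{Var}Y\ge \max\Big\{\frac14,\ \frac{\pi}{2\delta}\cdot\frac{R^2-1}{R^2+1}\Big\}\,R^{-\pi/\delta}\,n .
\]
\end{corollary}

The examples of \cite{MS3} have $\delta=\pi/k$, generating polynomial proportional to $(s^k+R^k)^{n/k}$, and variance at most $(\pi/\delta)R^{-\pi/\delta}n$. So the exponent is optimal, and for $R\ge2$ the bound matches these examples up to a factor $10/3$.

\medskip
\noindent\emph{Method.} Comparing $u$ with its reflection in a horizontal line is the idea of \cite{MS2,EF}, where it gives monotonicity of $u$ in $y$ in half of the strip. We observe that the reflected function need only be subharmonic. This gives monotonicity in the whole strip, and hence a Pick function. When there are zeros, we correct the comparison by Green functions and replace the Pick representation by a Cauchy formula. The reflection also controls the characteristic function up to twice the half-width of the strip. This is the range that the Prawitz--Vaaler smoothing inequality needs to produce $c_*$, the constant familiar from the normal approximation of the Poisson law.

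\section{Two lemmas}

\begin{lemma}\label{Lell}
Let $\nu$ be a probability measure on $[0,1]$ and let $t$ be real.
\begin{enumerate}
\item[(i)] $|\ell_\nu(z)-z^2/2|\le e^{|z|}-1-|z|-|z|^2/2$ for $|y|\le\pi/2$.
\item[(ii)] $\Re\ell_\nu(it)\le-(1-\cos t)\le-t^2/5$ for $|t|<\pi$.
\item[(iii)] $|\ell_\nu(it)+t^2/2|$ is at most $t^3/6$ for $0\le t\le\pi/3$, and at most $\frac{28}{27}\,t^3/6$ for $0\le t\le\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $\ell_p$. We have $\ell_p(0)=\ell_p'(0)=0$, $\ell_p''(0)=1$, and
\[
\ell_p''=\frac{e^z}{(q+pe^z)^2},\qquad \ell_p'''=\frac{q-pe^z}{q+pe^z}\,\ell_p'' .
\]
If $|y|\le\pi/2$, then $\Re e^z\ge0$, so $|\ell_p'''|\le|\ell_p''|$. Integrating $(\log\ell_p'')'$ along $[0,z]$ gives $|\ell_p'''(z)|\le|\ell_p''(z)|\le e^{|z|}$. Three more integrations give (i).

Put $v=2pq\le1/2$, so that $|q\pm pe^{it}|^2=1-v(1\mp\cos t)$. Then
\[
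\Re\ell_p(it)=v^{-1}\log\big(1-v(1-\cos t)\big)\le-(1-\cos t),
\]
the case $v=0$ following by continuity. Since $1-\cos t\ge2t^2/\pi^2$, we get (ii).

For $0\le t\le\pi/3$ we have
\[
(1-v(1-\cos t))^3\ge1-3v(1-\cos t)\ge1-v(1+\cos t),
\]
which says that $|\ell_p'''(it)|\le1$. For $t\le\pi/2$ we have $|\ell_p'''(it)|\le|\ell_p''(it)|\le2$. So the Taylor remainder is at most $t^3/6+(t-\pi/3)_+^3/6$. As $t-\pi/3\le t/3$, (iii) follows.
\end{proof}

From now on $\varphi(t)=\mathbb Ee^{itX}$ and $\gamma(t)=e^{-\sigma^2t^2/2}$. Let
\[
J(s)=\pi s(1-s)\cot\pi s+s\quad(0<s<1),\qquad J(s)=0\quad(s\ge1).
\]
Vaaler \cite[Lemma 5 and Theorem 6]{V} proved that $0\le J\le1$ and that
\begin{equation}\label{vaaler}
\Big|\operatorname{sgn}\xi-\frac2\pi\int_0^1J(s)\frac{\sin2\pi s\xi}{s}\,ds\Big|
\le\Big(\frac{\sin\pi\xi}{\pi\xi}\Big)^2=2\int_0^1(1-s)\cos2\pi s\xi\,ds
\end{equation}
for real $\xi$. From the formula for $J$, we have $1-J(s)\le C\min(s,s^2)$ for $s>0$, and $J(s)\le C(1-s)$ for $0<s<1$. The next lemma is a form of Prawitz's inequality \cite{P}.

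\begin{lemma}\label{Lsm}
For every $T>0$,
\[
d(X)\le\frac1\pi\int_0^\infty\frac{|J(t/T)\varphi(t)-\gamma(t)|}{t}\,dt+\frac1T\int_0^T\Big(1-\frac tT\Big)|\varphi(t)|\,dt .
\]
\end{lemma}

\begin{proof}
Inequality \eqref{vaaler} remains true with $\operatorname{sgn}0=-1$. Put $\xi=T(X-x)/(2\pi)$ and take expectations. This shows that $\PP(X\le x)$ differs from
\[
\frac12-\frac1\pi\int_0^\infty J(t/T)\Im\big(e^{-itx}\varphi(t)\big)\frac{dt}t
\]
by at most the second term in the lemma. Now subtract
$\Phi(x/\sigma)=\frac12-\frac1\pi\int_0^\infty\Im(e^{-itx}\gamma(t))\,dt/t$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Replacing $u(z)$ by $h^2u(z/h)$, we may assume $h=1$ and $\Delta=\pi$. On the real axis the ridge property gives $u_y=0$ and $u_{xx}=-u_{yy}\ge0$. So $u(x)$ is convex, with minimum $u(0)=0$. In the strip we can write $u=\Re F$, where $F$ is analytic and real on $\R$.

Fix $0<s<\pi$. We claim that
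\begin{equation}\label{refl}
v(z):=u(\bar z+2is)-u(z)\le0,\qquad 0\le y\le s .
\end{equation}
The function $v$ is subharmonic near this closed strip, because $u$ is subharmonic everywhere and harmonic there. It vanishes for $y=s$, and it is nonpositive for $y=0$ by the ridge property.

Choose $1<k<\pi/s$. Since $\tau(u)\le1$, there are $b_n\to\infty$ with $u(b_n)=o(e^{kb_n})$. For $b_n>2$, the function $u(b_n)-u$ is harmonic and nonnegative in $(b_n-2,b_n)\times(-\pi,\pi)$, and at most $u(b_n)$ at the center. By the ridge property and Harnack's inequality,
\[
v(z)\le u(b_n)-u(z)\le C_s\,u(b_n)=o(e^{kb_n})\qquad(x=b_n-1,\ 0\le y\le s).
\]
The same argument applies on a sequence of vertical segments going to $-\infty$. The harmonic function $\Psi=\cosh(kx)\cos(k(y-s/2))$ is at least $\cos(ks/2)\cosh kx>0$ for $0\le y\le s$. The maximum principle between the segments gives $v\le\epsilon\Psi$ for every $\epsilon>0$. This proves \eqref{refl}.

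Divide \eqref{refl} by $s-y$ and let $y\uparrow s$. We get $u_y(x+is)\le0$. Thus $\Im F'=-u_y\ge0$ in the whole strip $0<y<\pi$. Hence $g(\omega)=F'(\log\omega)$ is analytic in $\C\setminus(-\infty,0]$, is real on $(0,\infty)$, and has nonnegative imaginary part in the upper half-plane. By Nevanlinna's representation of such functions \cite[Ch.~II]{D},
\[
g(\omega)=\alpha+\beta\omega+\int_{[0,\infty)}\Big(\frac{\lambda}{1+\lambda^2}-\frac1{\lambda+\omega}\Big)d\mu(\lambda),
\]
with $\alpha\in\R$, $\beta\ge0$, $\mu\ge0$ and $\int(1+\lambda^2)^{-1}d\mu<\infty$. Subtract $g(1)=0$ and put $p=1/(1+\lambda)$. This gives
\[
g(\omega)=\int_{[0,1]}\frac{\omega-1}{1-p+p\omega}\,d\nu(p),
\]
where $\nu$ is the image of $(1+\lambda)^{-2}d\mu$ plus an atom of mass $\beta$ at $0$. Its total mass is $g'(1)=F''(0)=1$. Therefore $F=\ell_\nu$, which is \eqref{rep}. Lemma~\ref{Lell}(i) gives \eqref{sharp}.

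Conversely, $\Re\ell_p$ extends to a ridge subharmonic function in $\C$: it equals $(\log|q+pe^z|-px)/(pq)$ for $0<p<1$, and $\ell_0,\ell_1$ are entire. These extensions are at most $\ell_p(x)\le e^{|x|}$. So their average over any probability measure $\nu$ satisfies all the hypotheses.

The function $\Re\ell_0$ gives equality in \eqref{sharp} for $z>0$. For $k>1$, the function $k^{-2}\Re\ell_0(kz)$ has $\tau=k$, satisfies the other hypotheses, and violates \eqref{sharp} for $z>0$. Finally, $(e^t-1-t-t^2/2)/t^3$ increases in $t$, so \eqref{sharp} implies \eqref{EF1} with the stated $c_0$. The functions $\Re\ell_p$ with $0<p<1$ grow linearly on $\R$ and belong to the class of \cite{EF}. Taking $z=\pi/3$ and $p\downarrow0$ shows that $c_0$ is optimal there.\qed

\section{Proof of Theorem \ref{T2}}

\subsection*{Step 0. Reductions}

For $h\le h'\le2h$ we have $w(h't)\le2w(ht)$, so replacing $h$ by $h'$ at most doubles $W$. The probability measures on $[0,1]$ are weakly compact, so both conclusions pass to the limit $h'\downarrow h$. We may therefore assume that $M$ has no zeros with $-a<x<b$ and $|y|=\pi/h$. The statement for entire $M$ follows from the local one in the same way: if $h'>h\ge\tau(X)$, then $w(h'a)L(-a)$ and $w(h'b)L(b)$ tend to $0$ along suitable sequences $a,b\to\infty$.

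Replacing $X$ by $X/h$, we assume $h=1$. We also assume $W<\infty$. Put $u=\log|M|$ and $f=M'/M$, so that $|\nabla u|=|f|$ and $u_y=-\Im f$.

We fix some absolute constants for later use. Let $\omega_0>0$ be a lower bound, on $\{|z|\le1\}\setminus\{-i\}$, for the harmonic measure of the slit $[-2i,-i]$ in $\{|z|<2\}\setminus[-2i,-i]$. Fix $0<\kappa\le1/10$ with $16\kappa^2\le\omega_0$, and put $\rho=\pi-\kappa$.

Next we choose good vertical lines. The function $L(b)-u$ is nonnegative and superharmonic in $D=(b-6,b)\times(-7,7)$, and is at most $L(b)$ at $z_0=b-3$. Hence, for $D'=[b-4,b-1]\times[-2\pi,2\pi]$,
\begin{equation}\label{area}
\iint_{D'}(|u|+|\nabla u|)\,dx\,dy\le CL(b).
\end{equation}
Indeed, by the Riesz decomposition, $L(b)-u$ is a nonnegative harmonic function plus a Green potential. Harnack's inequality controls the first summand and its gradient. For the second, use $\iint_{D'}(g_D(\cdot,\zeta)+|\nabla g_D(\cdot,\zeta)|)\le Cg_D(z_0,\zeta)$. This holds by local integrability of $|z-\zeta|^{-1}$ when $\zeta$ is near $D'$, and by Harnack's inequality otherwise.

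By \eqref{area} there are $b_1\in[b-2,b-1]$ and $b_2\in[b-4,b-3]$ such that $M$ has no zeros on the lines $x=b_j$, and
\begin{equation}\label{lines}
\int_{-2\pi}^{2\pi}(|u|+|f|)(b_j+iy)\,dy\le CL(b),\qquad j=1,2 .
\end{equation}
Choose lines $x=-a_1$ and $x=-a_2$ in the same way, with bound $CL(-a)$. Note that $a_2,b_2\ge6$.

\subsection*{Step 1. Reflection in the presence of zeros}

Let $\Omega=(-a_1,b_1)\times(0,\pi)$, and let $Z_+$ be the finite multiset of zeros of $M$ in $\Omega$. For $\zeta=\xi+i\eta\in Z_+$, the Green function of the strip $0<y<\pi$ with pole $\zeta$ is
\begin{equation}\label{green}
G_\zeta(z)=\frac12\log\frac{\cosh(x-\xi)-\cos(y+\eta)}{\cosh(x-\xi)-\cos(y-\eta)} .
\end{equation}
Put $G=\sum_{Z_+}G_\zeta$. Then $u+G$ extends harmonically to a neighborhood of $\overline\Omega$, so
\[
v(z)=u(\bar z+2\pi i)-(u+G)(z)
\]
is subharmonic there. The continuous function $v^+$ vanishes on the horizontal sides of $\Omega$. Since $G\ge0$, \eqref{lines} shows that its integrals over the right and left sides are at most $CL(b)$ and $CL(-a)$. Solving the Dirichlet problem with data $v^+$ gives
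\[
v(z)\le\sum_{n\ge1}\frac{\beta_n\sinh n(x+a_1)+\alpha_n\sinh n(b_1-x)}{\sinh n(a_1+b_1)}\,\sin ny,
\]
where $|\beta_n|\le CL(b)$ and $|\alpha_n|\le CL(-a)$. Put $B(x)=L(b)e^{x-b}+L(-a)e^{-x-a}$. Using $|\sin ny|\le n\sin y$, $b_1-b_2\ge1$ and $a_1-a_2\ge1$, we obtain
\begin{equation}\label{refl2}
u(x+i(2\pi-y))\le(u+G)(x+iy)+CB(x)\sin y
\end{equation}
for $-a_2\le x\le b_2$ and $0\le y\le\pi$. The two sides agree at $y=\pi$. Comparing derivatives there gives
\[
-2\Im f(x+i\pi)\le\sum_{Z_+}P_\zeta(x)+CB(x),\qquad
P_\zeta(x)=\frac{\sin\eta}{\cosh(x-\xi)+\cos\eta}.
\]
We have $\int_\R P_\zeta=2\eta\le2\pi$, and $P_\zeta(x)\le Ce^{-|x-\xi|}$ for $|x-\xi|\ge1$. Since $|\xi|\le|\zeta|\le|\xi|+\pi$, it follows that
\[
\int_\R e^{-|x|}P_\zeta(x)\,dx\le C(1+|\xi|)e^{-|\xi|}\le Cw(|\zeta|).
\]
Also $\int_{-a_2}^{b_2}e^{-|x|}B(x)\,dx\le(b+1)e^{-b}L(b)+(a+1)e^{-a}L(-a)\le CW$. So the negative part of $\Im f$ satisfies
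\begin{equation}\label{neg}
\int_{-a_2}^{b_2}e^{-|x|}\big(\Im f(x+i\pi)\big)^-dx\le CW .
\end{equation}

\subsection*{Step 2. Factorization}

Let $Q=(-a_2,b_2)\times(-\pi,\pi)$ and
\[
K(z,t)=\frac1{1-e^{z-t}}-\frac1{1-e^{-t}}=\frac{e^t(e^z-1)}{(e^t-e^z)(e^t-1)} .
\]
Let $0<|z|\le\rho$ and $M(z)\ne0$. Since $f(0)=0$, the residue theorem gives
\[
f(z)+\sum_{\zeta\in Q}K(z,\zeta)=\frac1{2\pi i}\int_{\partial Q}f(t)K(z,t)\,dt,
\]
where the sum is over zeros of $M$. For real $s$ put $p(s)=1/(1+e^s)$. Then
\[
K(z,s\pm i\pi)=-p(s)(1-p(s))\,\ell'_{p(s)}(z),\qquad f(s-i\pi)=\overline{f(s+i\pi)} .
\]
So the horizontal sides of $Q$ contribute
\[
\int_{-a_2}^{b_2}\ell'_{p(s)}(z)\,m(s)\,ds,\qquad m(s)=\frac1\pi\,p(s)(1-p(s))\Im f(s+i\pi).
\]
Write the image of $m^+(s)\,ds$ under $s\mapsto p(s)$ as $V\nu$, where $V\ge0$ and $\nu$ is a probability measure. The positive part of $m$ then contributes $V\ell_\nu'(z)$.

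Let $Z_0$ be the multiset of zeros in $Q$ with $|\Re\zeta|\le4$. They satisfy $|\zeta|<6$, so
\begin{equation}\label{near}
\sum_{Z_0}|\zeta|^{-j}\le CW,\qquad j=0,1,2,3 .
\end{equation}
We estimate the remaining terms uniformly for $|z|\le\rho$.
\begin{itemize}
\item We have $\int m^-\le CW$ by \eqref{neg}, and $|\ell_p'(z)|\le C$. So the negative part of $m$ contributes $O(W)$.
\item If $|\Re t|\ge4$, then $|K(z,t)|\le Ce^{-|\Re t|}$. So the zeros outside $Z_0$ contribute $O(W)$. By \eqref{lines}, so do the vertical sides of $Q$.
\item The function $(1-e^{-s})^{-1}-1/s$ is analytic and bounded for $|\Im s|\le\pi+\rho$. So for $\zeta\in Z_0$ we have $-K(z,\zeta)=(z-\zeta)^{-1}+\zeta^{-1}+O(1)$.
\end{itemize}
Consequently
\begin{equation}\label{logder}
f(z)=V\ell_\nu'(z)+\sum_{Z_0}\Big(\frac1{z-\zeta}+\frac1\zeta\Big)+g_1(z),
\end{equation}
where $g_1$ is analytic and $|g_1|\le CW$ for $|z|\le\rho$. Differentiating at $0$ gives $\sigma^2=V-\sum_{Z_0}\zeta^{-2}+g_1'(0)$. Hence $|V-\sigma^2|\le CW$.

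Let $E(s)=(1-s)e^{s+s^2/2}$. Integrating \eqref{logder}, we get
\begin{equation}\label{fact}
M(z)=\exp\big(\sigma^2\ell_\nu(z)+g(z)\big)\prod_{Z_0}E(z/\zeta),\qquad|z|\le\rho,
\end{equation}
where $g(z)=(V-\sigma^2)\ell_\nu(z)+\int_0^zg_1-\frac12z^2\sum_{Z_0}\zeta^{-2}$. This function is $O(W)$, and $g(0)=g'(0)=g''(0)=0$. By the Schwarz lemma, $|g(z)|\le CW|z|^3$.

For all $s\in\C$ we have $|E(s)-1|\le e^{C|s|^3}-1$, as one sees by treating $|s|\le1/2$ and $|s|>1/2$ separately. Also $|\prod(1+s_j)-1|\le\prod(1+|s_j|)-1$. Together with \eqref{near} and \eqref{fact}, these give
\begin{equation}\label{A}
\big|M(z)e^{-\sigma^2\ell_\nu(z)}-1\big|\le e^{CW|z|^3}-1,\qquad|z|\le\rho .
\end{equation}
Since $\rho>3$, this proves \eqref{mainA}.

\subsection*{Step 3. Low frequencies}

Put $\varepsilon=W/\sigma^2$. By \eqref{A} and Lemma~\ref{Lell}(ii), there is an absolute $c_2>0$ such that for $0\le t\le\min(\rho,c_2/\varepsilon)$,
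\begin{equation}\label{mod}
|\varphi(t)|\le e^{-\sigma^2t^2/10},\qquad
|\varphi(t)-e^{\sigma^2\ell_\nu(it)}|\le CWt^3e^{-\sigma^2t^2/10}.
\end{equation}
Write $e^{\sigma^2\ell_\nu(it)}=\gamma(t)e^\theta$ with $\theta=\sigma^2(\ell_\nu(it)+t^2/2)$. For $t\le1$, Lemma~\ref{Lell}(iii) gives $|\theta|\le\sigma^2t^3/6$. Also $|e^\theta-1|\le|\theta|+\frac12|\theta|^2\max(1,|e^\theta|)$. Hence, for $0\le t\le\min(1,c_2/\varepsilon)$,
\begin{equation}\label{low}
|\varphi(t)-\gamma(t)|\le\frac{\sigma^2t^3}6\gamma(t)+C(\sigma^4t^6+Wt^3)e^{-\sigma^2t^2/10}.
\end{equation}

Let $\varepsilon_0>0$ be a small absolute constant, to be chosen in Step 4. Suppose first that $\varepsilon\ge\varepsilon_0$. Apply Lemma~\ref{Lsm} with $T=\min(1,c_2/\varepsilon)$, and use $|J\varphi-\gamma|\le J|\varphi-\gamma|+(1-J)\gamma$. By \eqref{mod} and \eqref{low},
\[
d(X)\le C\Big(\frac1\sigma+\frac1{\sigma^2}+\frac W{\sigma^3}+\frac1{T\sigma}\Big).
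\]
Here $1\le1/T\le C\varepsilon$ and $\varepsilon/\sigma=W/\sigma^3$, so \eqref{mainB} follows. From now on we assume $\varepsilon<\varepsilon_0$.

\subsection*{Step 4. Frequencies almost up to $2\pi$}

We first show that, for an absolute constant $C_1$,
\begin{equation}\label{high}
u(i(2\pi-t))\le-\sigma^2t^2/5+C_1Wt,\qquad0\le t\le\rho .
\end{equation}
Use \eqref{refl2} at $z=it$ and substitute \eqref{fact}. We have $B(0)\sin t\le Wt$ and $|g(it)|\le CWt$. If $\zeta\in Z_+\setminus Z_0$, then $|\xi|>4$, and \eqref{green} gives
\[
G_\zeta(it)\le\frac{\sin t\,\sin\eta}{\cosh\xi-1}\le Ct\,w(|\zeta|).
\]
If $\zeta\in Z_+\cap Z_0$, comparison with the Green function of the upper half-plane gives $G_\zeta(z)\le\log|1-z/\bar\zeta|-\log|1-z/\zeta|$. Therefore
\[
\log|E(z/\zeta)|+G_\zeta(z)\le2|z/\zeta|+\tfrac12|z/\zeta|^2 .
\]
For the other $\zeta\in Z_0$, the same bound holds for $\log|E(z/\zeta)|$ alone. Summing these bounds with \eqref{near}, and using Lemma~\ref{Lell}(ii), proves \eqref{high}.

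Put $T=2\pi-10C_1\varepsilon$. Choose $\varepsilon_0$ so small that $T\ge6$, that $c_2/\varepsilon\ge\rho$, and that
\begin{equation}\label{real}
L(x)\le\sigma^2x^2,\qquad|x|\le1 .
\end{equation}
The last requirement can be met by \eqref{A}, because $\ell_\nu(x)\le e^{|x|}-1-|x|\le\frac34x^2$ for $|x|\le1$.

It remains to cover the interval $(\rho,2\pi-\rho)$. On the disc $|z-i\pi|\le2\kappa$ we have $u\le4\kappa^2\sigma^2$, by \eqref{real} and the ridge property. On the slit $i[\pi-2\kappa,\pi-\kappa]$ we have $u\le-\sigma^2/2$, by \eqref{mod}. The two-constants theorem gives
\[
u(it)\le-\omega_0\sigma^2/2+4\kappa^2\sigma^2\le-\omega_0\sigma^2/4,\qquad\rho\le t\le2\pi-\rho .
\]
For $2\pi-\rho\le t\le T$, \eqref{high} gives $u(it)\le-\sigma^2(2\pi-t)^2/10$. For $1\le t\le\rho$ we have \eqref{mod}. Altogether,
\begin{equation}\label{tail}
|\varphi(t)|\le e^{-c\sigma^2(T-t)^2},\qquad1\le t\le T .
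\end{equation}

\subsection*{Step 5. Conclusion}

Apply Lemma~\ref{Lsm} with this $T$. On $[1,T]$, both $J(t/T)$ and $1-t/T$ are $O(T-t)$. So by \eqref{tail}, the range $t\ge1$ contributes at most
\[
C\int_1^T(T-t)e^{-c\sigma^2(T-t)^2}dt+\int_1^\infty t\gamma(t)\,dt\le\frac C{\sigma^2}.
\]
On $[0,1]$ use $|J\varphi-\gamma|\le|\varphi-\gamma|+Ct^2\gamma$ and $|\varphi|\le\gamma+|\varphi-\gamma|$, together with \eqref{low}. We obtain
\begin{align*}
d(X)&\le\frac{\sigma^2}{6\pi}\int_0^\infty t^2\gamma(t)\,dt+\frac1T\int_0^\infty\gamma(t)\,dt+\frac C{\sigma^2}+\frac{CW}{\sigma^3}\\
&=\frac1{\sqrt{2\pi}\,\sigma}\Big(\frac16+\frac\pi T\Big)+\frac C{\sigma^2}+\frac{CW}{\sigma^3}.
\end{align*}
Since $\pi/T\le\frac12+C\varepsilon$, this is \eqref{mainB}.

To see that $c_*$ is optimal, let $\Pi_\lambda$ be a Poisson variable with integer mean $\lambda$. The Edgeworth expansion for lattice laws \cite{Es} gives the classical formula
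\begin{equation}\label{pois}
\PP(\Pi_\lambda\le\lambda)=\tfrac12+(c_*+o(1))\lambda^{-1/2},\qquad\lambda\to\infty .
\end{equation}
For $X=\Pi_\lambda-\lambda$ we have $M=e^{\lambda\ell_0}$, $\sigma^2=\lambda$ and $\tau(X)=1$. So the entire case applies with $h=1$ and $W=0$, and $c_*$ cannot be decreased there. By Step 0 it cannot be decreased in the local case either.\qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{Cstrip}]
The first bound is \eqref{mainB} with $h=\pi/\delta$ and $W=0$. The centered binomial law with parameters $n$ and $\lambda/n$ has $\tau=0$ and admits $\delta=\pi$. Letting $n\to\infty$ and then using \eqref{pois} shows that $\pi c_*=\sqrt{2\pi}/3$ is optimal.

For the second bound, scale so that $\delta=\pi$. We may assume $\sigma\ge2/\pi$, since $d(X)\le1$. Theorem~\ref{T1}, applied to $\sigma^{-2}\log|M|$, gives $M=e^{\sigma^2\ell_\nu}$ for $|y|<\pi$. Letting $s\uparrow\pi$ in \eqref{refl} gives $|\varphi(2\pi-t)|\le|\varphi(t)|$ for $0\le t\le\pi$. So by Lemma~\ref{Lell}(ii),
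\[
|\varphi(t)|\le e^{-2\sigma^2\sin^2(t/2)},\qquad0\le t\le2\pi .
\]
Lemma~\ref{Lsm} with $T=2\pi$ bounds $d(X)$ by the sum of the five integrals below, in which $J=J(t/2\pi)$.

On $[0,\pi/2]$ we have $1-\cos t\ge4t^2/\pi^2$. By Lemma~\ref{Lell}(iii) and the inequality $|e^\alpha-e^\beta|\le|\alpha-\beta|\max(|e^\alpha|,|e^\beta|)$,
\[
\frac1\pi\int_0^{\pi/2}\frac{|\varphi-\gamma|}t\,dt\le\frac{28}{27}\,\frac{\sigma^2}{6\pi}\int_0^\infty t^2e^{-4\sigma^2t^2/\pi^2}dt
=\frac{28}{27}\,\frac{\pi^{5/2}}{192\,\sigma}<\frac{0.095}\sigma .
\]
Next, $(1-J)/t\le(1-\frac t2\cot\frac t2)/t$, and the right side increases in $t$. So
\[
\frac1\pi\int_0^{\pi/2}\frac{(1-J)\gamma}t\,dt\le\frac2\pi\Big(1-\frac\pi4\Big)\frac1{\sqrt{2\pi}\,\sigma}<\frac{0.055}\sigma .
\]
Since $\sigma\pi/2\ge1$,
\[
\frac1\pi\int_{\pi/2}^\infty\frac\gamma t\,dt\le\frac{2\sqrt{2\pi}}{\pi^2\sigma}\,(1-\Phi(1))<\frac{0.081}\sigma .
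\]
Using $xe^{-2x^2}\le1/(2\sqrt e)$ and $\dfrac{J(s)}{s\sin\pi s}=-\dfrac d{ds}\dfrac{1-s}{\sin\pi s}$, we get
\[
\frac1\pi\int_{\pi/2}^{2\pi}\frac{J|\varphi|}t\,dt\le\frac1{2\pi\sqrt e\,\sigma}\Big(\frac{3\sqrt2}4-\frac1\pi\Big)<\frac{0.072}\sigma .
\]
Finally, the bound for $|\varphi|$ is symmetric about $\pi$, so
\[
\frac1{2\pi}\int_0^{2\pi}\Big(1-\frac t{2\pi}\Big)|\varphi|\,dt\le\frac1{2\pi}\int_0^\pi e^{-2\sigma^2t^2/\pi^2}dt\le\frac{\sqrt{2\pi}}{8\sigma}<\frac{0.314}\sigma .
\]
The total is less than $0.617/\sigma<2/(\pi\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cdisc}]
Put $H=\Lambda+4\log\Lambda+13\ge14$, $h=H/r$ and $a=b=r-\pi/h$. Then $ha=H-\pi\ge10$, and the rectangle of Theorem~\ref{T2} lies in the disc $|z|<r$. Hence $W\le CHe^{-H}A$.

If instead $A$ counts the zeros in $|y|<r$, use the entire case of Theorem~\ref{T2} with the same $h$. There are at most $A$ terms, and each has $h|\zeta|\ge H$. So again $W\le CHe^{-H}A$.

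In both cases
\[
\frac{h^3W}{\sigma^3}\le\frac{CH^4e^{\Lambda-H}}{\sigma r}\le\frac C{\sigma r},
\]
and \eqref{mainB} gives the first bound. The second follows because $d(X)\le1$.

For $X=\Pi_\lambda-\lambda$, every $r$ is admissible. Here $\Lambda=\log(e+\ell_0(r)/r^2)$ does not depend on $\lambda$, and $\Lambda/r\to1$ as $r\to\infty$. Letting $\lambda\to\infty$ in \eqref{pois} and then $r\to\infty$ shows that $c_*$ is optimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ck}]
Scale so that $\sigma=1$. Take any finite $S>\sum|\zeta|^{-k}$, and put $h=(k+1)S^{1/(k-2)}$. For $t>0$,
\[
t^kw(t)\le2(1+t)^{k+1}e^{-t}\le2e^{-k}(k+1)^{k+1}.
\]
Hence $h^2W\le2e^{-k}(k+1)^{k+1}h^{2-k}S=2e^{-k}(k+1)^3\le C$. By \eqref{mainB}, $d(X)\le C(h+h^2)$. Since $d(X)\le1$, it follows that $d(X)\le Ch$. Now let $S$ decrease to the sum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cvar}]
By continuity of the bound in $R$, we may assume $r=\log R>0$. Let $X=Y-\mathbb EY$ and $h=\pi/\delta\ge1$. Then $\tau(X)=0$, and $M$ has no zeros in $|y|<\delta$. By Theorem~\ref{T1}, $L(x)=\sigma^2h^{-2}\ell_\nu(hx)$. For $t\ge0$,
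\[
\ell_p'(t)-\ell_p'(-t)=\frac{e^{2t}-1}{e^t+pq(e^t-1)^2}\le2\sinh t .
\]
Therefore $L'(r)-L'(-r)\le2\sigma^2h^{-1}\sinh hr$.

On the other hand, summing over the $n$ zeros $\omega$ of the generating polynomial,
\[
L'(x)+\mathbb EY=\sum_\omega\Re\frac{e^x}{e^x-\omega}=\frac n2+\frac12\sum_\omega\frac{e^{2x}-|\omega|^2}{|e^x-\omega|^2}.
\]
Use $|e^x-\omega|\le e^x+|\omega|$, $\big|\log|\omega|\big|\le r$, and the subadditivity of $\tanh$ on $[0,\infty)$. This gives
\[
L'(r)-L'(-r)\ge\frac12\sum_\omega\Big(\tanh\frac{r-\log|\omega|}2+\tanh\frac{r+\log|\omega|}2\Big)\ge\frac n2\tanh r .
\]
Hence
\[
\sigma^2\ge\frac{nh\tanh r}{4\sinh hr}=\frac{h\tanh r}{2(1-e^{-2hr})}\,R^{-h}n .
\]
The last fraction is at least $\frac h2\tanh r=\frac h2\cdot\frac{R^2-1}{R^2+1}$. It is also at least $\frac14$, because $1-e^{-2hr}\le h(1-e^{-2r})\le2h\tanh r$.
\end{proof}

\end{document}
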